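\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{\operatorname{adj}}
\begin{document}

\title{Unique determination of mixed isovector resonances from a single $e^+e^-$ annihilation cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which parameters of a unitary system of mixed resonances with energy dependent widths are fixed by one exclusive cross section. For any number of resonances and channels, we prove that exact data around one two-body threshold generically fix all masses and couplings, including the couplings to unobserved channels. Only signs and the basis of bare states remain free. The $2^{N-1}$-fold ambiguity of a sum of $N$ Breit--Wigner terms is therefore absent. For dispersive two-body loops, uniqueness holds under an explicit condition, on any energy interval, and with no bound on the number of states or on rational backgrounds. For such loops we also prove that no sum of unmixed resonances reproduces the cross section. In the $\rho,\rho'_1,\rho'_2$ model of Achasov and Kozhevnikov, 26 exact points of one reaction generically determine 12 of the 13 fit parameters, and no experiment determines the thirteenth.
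\end{abstract}
\maketitle

\section{Introduction}

Between 1 and 2 GeV the isovector $e^+e^-$ cross sections are shaped by broad $\rho$-like states which overlap and share their decay modes. Achasov and Kozhevnikov \cite{AK96} described them by a matrix propagator for $\rho(770)$, $\rho'_1$ and $\rho'_2$. They concluded from fits that both the mixing and the energy dependence of the widths must be kept. Each reaction was fitted separately with 13 parameters, among them couplings to channels which that reaction does not show. The fits had several local minima, and the real part of the $\rho'_1\rho'_2$ mixing was left for better data. Dispersive loops were added later \cite{AK11,Hanhart}. A recent analysis with seven channels and 63 parameters again meets multiple local minima \cite{recent}. A fit cannot tell whether better data would separate such minima or whether some degeneracies are exact.

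This question has been studied for sums of unmixed resonances. With $N$ constant widths there are generically $2^{N-1}$ exactly equivalent solutions \cite{Bukin,Malyshev,Bai}, and they appear in current fits \cite{Peng}. The results closest to ours are those of Bukin \cite{Bukin} and Malyshev \cite{Malyshev}. Bukin showed in a two-resonance example that energy dependent widths remove the exact degeneracy. Malyshev gave a criterion for a second solution when given resonance shapes are added with unknown complex coefficients. Neither treats mixing or unknown couplings to other channels. Unitarity alone does not settle the matter, since different unitary matrices can give the same intensities in all channels \cite{Svarc}. We know of no uniqueness theorem for the mixed multichannel amplitude.

In the present paper we prove such theorems. Mixing together with energy dependent widths is shown to be sufficient for a unique extraction of the parameters from one reaction. We also give exact forms of the conclusion of Ref.~\cite{AK96} that both effects are necessary. One proof builds on the old observation that a threshold cusp carries information about phases \cite{cusp}. No new fit is made.

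Section~\ref{sec2} gives the amplitudes and the assumptions. Section~\ref{sec3} contains the theorems, their proofs and the application to the $\rho'$ resonances. Section~\ref{sec4} gives the conclusions and their limits.

\section{Expressions for the cross sections and loop functions}
\label{sec2}

Take $N$ bare states and channels $c=1,\dots,C$. The matrix of inverse propagators and the production amplitude of the measured channel $a$ are
\begin{equation}
G=M-s-\sum_c x_c\,g_cg_c^T,\qquad F=\ell^TG^{-1}g_a=\frac{A}{D},
\label{G}
\end{equation}
with $D=\det G$ and $A=\ell^T(\adj G)g_a$. The matrix $M$ is real and symmetric. It contains the squared bare masses and the constant real parts of the mixing. The real vectors $g_c$ and $\ell$ contain the hadronic couplings $g_{jc}$ and the leptonic couplings $\ell_j=m_j^2/f_j$. The loop functions $x_c(s)$ are given, and $\gamma_c=\mathrm{Im}\,x_c$ is the phase space of channel $c$. Up to a known factor the cross section is
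\begin{equation}
\Phi(s)=|F(s)|^2 .
\end{equation}

When the $x_c$ are treated as independent variables we write $D(s,x)$ and $F(s,x)$, and call identities between such expressions formal. Since $g_cg_c^T$ has rank at most one, $D(s,x)$ has degree at most one in each $x_c$. Its total degree is $N$.

The amplitude has the standard production vector form \cite{Aitchison}. With $X=\mathrm{diag}(x_c)$,
\begin{align}
K_{cc'}&=g_c^T(M-s)^{-1}g_{c'},\qquad P_c=\ell^T(M-s)^{-1}g_c,\nonumber\\
F&=[P^T(1-XK)^{-1}]_a=P_a+\sum_cP_cK_{ca}x_c+\dots
\label{PK}
\end{align}
Its dependence on the loop of the measured channel is
\begin{equation}
F=\frac{F|_{x_a=0}}{1-x_aT},\qquad
T=[K(1-XK)^{-1}]_{aa}\Big|_{x_a=0}=-\frac{\partial\ln D}{\partial x_a}\Big|_{x_a=0}.
\label{T}
\end{equation}

As is well known, no cross section changes under
\begin{equation}
M\to OMO^T,\qquad g_c\to\pm Og_c,\qquad \ell\to\pm O\ell,
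\label{equiv}
\end{equation}
with $O$ orthogonal and independent signs. We call such parameter sets equivalent. We use this freedom to take $M=\mathrm{diag}(\mu_j)$, and write $h=(\mu_j,g_{jc})$ and $\theta=(h,\ell)$.

In Ref.~\cite{AK96} the loops are $x_c=i\gamma_c$, with
\begin{align}
\gamma_1&=\frac{q_{\pi\pi}^3}{6\pi\sqrt s},\qquad
\gamma_2=\frac{\sqrt s}{12\pi}\Bigl(q^3_{\omega\pi}+q^3_{K^*K}+\tfrac23\langle q^3_{\rho\eta}\rangle\Bigr),\qquad
\gamma_5\propto\frac{q^3_{K\bar K}}{\sqrt s},\nonumber\\
\gamma_3&\propto\frac1{\sqrt s}\int dm_1^2\,dm_2^2\,\varrho(m_1)\Bigl(1+\frac{q^2}{3m_1^2}\Bigr)\,q\,q_{\pi\pi}(m_2),\nonumber\\
\gamma_4&\propto\frac1{\sqrt s}\int dm_1^2\,dm_2^2\,\varrho(m_1)\varrho(m_2)\,q^3 .
\label{AKloops}
\end{align}
Each term vanishes below its threshold. The $q_{ij}$ are decay momenta, and $q$ is the momentum for $\sqrt s\to m_1+m_2$. The integrals run over $m_{1,2}\ge2m_\pi$, $m_1+m_2\le\sqrt s$. The $\rho(770)$ line shape, also used in the average $\langle q^3_{\rho\eta}\rangle$, is taken with its two-pion width:
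\begin{equation}
\varrho(m)=\frac1\pi\,\frac{m\Gamma(m)}{(m^2-m_\rho^2)^2+m^2\Gamma^2(m)},\qquad
\Gamma(m)=\frac{g_{\rho\pi\pi}^2q^3_{\pi\pi}(m)}{6\pi m^2}.
\label{shape}
\end{equation}

A dispersive loop of two stable massive particles, with rational barrier factors and any number of subtractions, has the Chew--Mandelstam form
\begin{equation}
x_c=R_c+S_c\sqrt{\lambda_c}\,(i\pi-L_c),\qquad
L_c=\ln\frac{2s-s_c^+-s_c^-+2\sqrt{\lambda_c}}{s_c^+-s_c^-}.
\label{CM}
\end{equation}
Here $s_c^\pm$ are the threshold and pseudothreshold, and $\lambda_c=(s-s_c^+)(s-s_c^-)$. The functions $R_c(s)$ and $S_c(s)\not\equiv0$ are real and rational. Below threshold the expression is continued analytically.

Our first theorem does not use the explicit form of the loops. It needs two assumptions.

\emph{(T) Threshold.} The data cover an open interval $I$ on which $\gamma_a>0$. It contains a threshold $s_b$ of some channel $b$, which divides it into a lower part $I_-$ and an upper part $I_+$. All other loops are analytic at $s_b$, and on $I_+$
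\begin{equation}
x_b=\tau(s)+t,\qquad t=ik\,\nu(s),\qquad k=\sqrt{s-s_b}.
\end{equation}
Here $\tau$ and $\nu$ are analytic at $s_b$, and $\nu\not\equiv0$ is real. One of two conventions holds:
\begin{itemize}
\item[(a)] on $I_-$ the loop is continued analytically, with $k=i|k|$;
\item[(b)] on $I_-$ one has $x_b=\tau$, and all loops are $x_c=i\gamma_c$ with $\gamma_c\ge0$ on $I$.
\end{itemize}
Ref.~\cite{AK96} uses (b). The case $a=b$ is allowed, since a channel such as $\gamma_2$ may have several thresholds. We shrink $I$ so that it lies in a disc where $\tau$, $\nu$ and the other loops are analytic. If $a=b$ we also arrange that $\tau\ne0$ there.

\emph{(L) Independence.} On $I_+$ the $2^C$ products of distinct loop functions, including the empty product, are linearly independent over the polynomials in $s$.

By (L), two polynomials of degree at most one in each $x_c$ which agree on $I_+$ agree formally. We verify (L) for Eq.~(\ref{AKloops}) below.

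Two families of parameters are treated together. In the first, all $N$ states are free. In the second, used only with convention (b), state 1 plays the role of the $\rho(770)$. Its parameters $\mu_1$, $\ell_1$ and $g_{1c}\neq0$ are fixed real numbers, and $M_{1j}=0$ for $j>1$. Some channels other than $a$ and $b$ may then couple to state 1 only, as $K\bar K$ does in Ref.~\cite{AK96}. In either family $n\ge1$ is the number of free states and $d$ is the number of free parameters. We put $\Delta=1$ in the first family and $\Delta=G_{11}$ in the second. Note that $\Delta\ne0$ on $I$, because $\mathrm{Im}\,G_{11}<0$.

\section{Results and discussion}
\label{sec3}

\noindent\textbf{Theorem 1.} \emph{Assume (T) and (L). There is a proper algebraic subset $\Sigma$ of the parameter space with the following property. If $\theta\notin\Sigma$ is real, then every real $\theta'$ of the same family which gives the same $\Phi$ on $I$ is equivalent to $\theta$.}

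\medskip
The real points of $\Sigma$ have measure zero. No genericity is assumed for $\theta'$, so models with fewer states are among the competitors. Under the theorem one cross section also fixes the poles and the cross sections of all other channels.

\medskip
\noindent\textbf{Corollary.} \emph{Choose $d+1$ energies in each of $I_\pm$, one after another, each outside a discrete set which depends on the previous choices. After $\Sigma$ is enlarged, the values of $\Phi$ at these $2d+2$ energies $s_m$ suffice in Theorem 1. For each real $\theta\notin\Sigma$ and each bounded set of real competitors $\theta'$ there is a constant $B$ such that}
\begin{equation}
\mathrm{dist}(\theta',[\theta])\le B\max_m|\Phi(s_m;\theta')-\Phi(s_m;\theta)|,
\label{stab}
\end{equation}
\emph{where $[\theta]$ is the finite set of parameters equivalent to $\theta$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let the loops be those of Eq.~(\ref{CM}), with pairwise different $\lambda_c$. In Eq.~(\ref{PK}) allow any real rational vector $P(s)$ and any real symmetric rational matrix $K(s)$. Assume $P\not\equiv0$ and $K_{ac}\not\equiv0$ for all $c\ne a$. If another such pair $K',P'$, with no nonvanishing conditions, gives the same $\Phi$ on some interval, then}
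\[
K'=\varepsilon K\varepsilon,\qquad P'=\pm\varepsilon P,
\]
\emph{where $\varepsilon$ is a constant diagonal matrix of signs.}

\medskip
Let $\mathbb F=\mathbb C(s,\sqrt{\lambda_1},\dots,\sqrt{\lambda_C})$ be the field of rational functions of $s$ and the square roots.

\medskip
\noindent\textbf{Theorem 3.} \emph{Under the assumptions of Theorem 2, let $K_{aa}K_{bb}-K_{ab}^2\not\equiv0$ for some $b\neq a$. Then no finite sum of unmixed resonances}
\begin{equation}
F_{\rm un}=\sum_j\frac{\alpha_j}{\beta_j-\sum_c\zeta_{jc}x_c},\qquad \alpha_j,\beta_j,\zeta_{jc}\in\mathbb F,
\label{unmixed}
\end{equation}
\emph{satisfies $|F_{\rm un}|^2=\Phi$ on an interval.}

\medskip
Equation~(\ref{unmixed}) includes Breit--Wigner terms with constant or running two-body widths, Gounaris--Sakurai terms \cite{GS}, arbitrary complex coefficients and rational backgrounds. For the model (\ref{G}) the extra condition says only that $g_a$ and $g_b$ are not parallel. Indeed, the coefficient of $s^{-2}$ in $K_{aa}K_{bb}-K_{ab}^2$ at large $s$ is their Gram determinant.

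\subsection{Recovery of the $K$ matrix}

We begin with a form of the familiar recovery of a symmetric matrix from its cyclic products \cite{ES}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $K_{ac}\not\equiv0$ for all $c\neq a$. If $T'=T$ formally, then $K'=\varepsilon K\varepsilon$ with $\varepsilon_a=1$.}

\emph{Proof.} Expand
\[
T=K_{aa}+\sum_{c\ne a}K_{ac}^2x_c+\sum_{c,c'\ne a}K_{ac}K_{cc'}K_{c'a}\,x_cx_{c'}+\dots
\]
The constant term gives $K'_{aa}=K_{aa}$. The linear terms give $K'_{ac}=\varepsilon_cK_{ac}$, with constant signs because the entries are rational. The quadratic terms then give $K'_{cc'}=\varepsilon_c\varepsilon_{c'}K_{cc'}$. $\square$

\subsection{Proof of Theorem 1}

We let $\theta$ range over $\mathbb C^d$. At fixed real $s$, both $A$ and $D$ are polynomials in $\theta$. A bar will conjugate their coefficients only, so that $\Phi=A\bar A/(D\bar D)$ is rational in $\theta$. A prime denotes evaluation at $\theta'$. On $I_+$ we write
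\begin{equation}
D=D_0-tD_1,\qquad \bar D=\bar D_0+t\bar D_1 ,
\end{equation}
where $D_0$ is $D$ at $x_b=\tau$, and $D_1=g_b^T(\adj G)g_b$. Both are analytic at $s_b$. The plan is to separate $D\bar D$ from $A\bar A$, to use the threshold to separate $D$ from $\bar D$, and finally to recover $\ell$.

We shall use the special parameter values at which the free states couple to a single channel $c$, with $g_{jc}=1$. There $G+x_cg_cg_c^T$ is diagonal. Its entries are $d_j=\mu_j-s$ for the free states. For a fixed state, $\mathrm{Re}\,d_1=\mu_1-s$. The formula for the inverse of a rank-one perturbation gives
\begin{equation}
[(\adj G)g_c]_j=g_{jc}\prod_{i\ne j}d_i,\qquad
(\adj G)_{ij}=x_cg_{ic}g_{jc}\prod_{m\ne i,j}d_m\quad(i\neq j).
\label{special}
\end{equation}

\medskip
\noindent\textbf{Lemma 2.} \emph{For all $s\in I$ with at most one exception, $A\bar A$ and $D\bar D$ are nonzero coprime polynomials in $\theta$. The same holds for $D_0$ and $D_1$.}

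\emph{Proof.} Exclude $s=\mu_1$ if state 1 is fixed. The polynomial $D$ has degree one in each free $\mu_j$, and the coefficient of their product is the nonzero constant $\Delta$. A nontrivial factorization must therefore put some $\mu_i$ in one factor only and some $\mu_j$ in the other only. The left side of Jacobi's identity
\[
\partial_{\mu_i}D\,\partial_{\mu_j}D-D\,\partial_{\mu_i}\partial_{\mu_j}D=(\adj G)_{ij}^2
\]
would then vanish. This contradicts Eq.~(\ref{special}) with $c=a$. So $D$ is irreducible, and so are $\bar D$ and $D_0$ by the same argument.

Since $D$ does not contain $\ell$, it could divide $A$ only by dividing $\partial A/\partial\ell_j=[(\adj G)g_a]_j$ for a free state $j$. This polynomial is nonzero by Eq.~(\ref{special}) and does not contain $\mu_j$, so that is impossible. The same holds with bars on $D$, on $A$, or on both.

Finally, $D_1$ has degree at most one in $\mu_j$. If $D_0$ divided $D_1$, the quotient would not depend on $\mu_j$. But at $x_b=\tau$ one has $\partial_{\mu_j}(D_1/D_0)=-(G^{-1}g_b)_j^2$, which is nonzero by Eq.~(\ref{special}) with $c=b$. $\square$

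\medskip
Call an irreducible variety $Z\subset\mathbb C^d\times\mathbb C^d$ of pairs $(\theta,\theta')$ a \emph{correspondence} if both of its projections have Zariski dense image. We use Rosenlicht's theorem \cite{Rosenlicht}: on an irreducible variety the nowhere vanishing regular functions, taken modulo constants, form a finitely generated group. In particular this group is countable.

\medskip
\noindent\textbf{Lemma 3.} \emph{Let $(U_s,V_s)$ and $(\tilde U_s,\tilde V_s)$ be pairs of polynomials in $\theta$ of bounded degree, with coefficients analytic in $s$ on an open interval. Let the members of each pair be nonzero and coprime for all but finitely many $s$. Suppose that $\tilde U_s(\theta')/\tilde V_s(\theta')=U_s(\theta)/V_s(\theta)$ on a correspondence $Z$. Then}
\begin{equation}
\tilde U_s(\theta')=\eta(s)\,\kappa\,U_s(\theta),\qquad
\tilde V_s(\theta')=\eta(s)\,\kappa\,V_s(\theta),
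\label{sep}
\end{equation}
\emph{where $\eta$ is a meromorphic function of $s$ alone and $\kappa\neq0$ is a rational function on $Z$ independent of $s$. If the two pairs are the same, $\eta$ is constant.}

\emph{Proof.} Choose a smooth dense Zariski open subset $Z^\circ\subset Z$ on which both projections are submersions. The common zeros of two coprime polynomials have codimension at least two, and so do their preimages in $Z^\circ$. Hence
\[
w_s=\tilde U_s(\theta')/U_s(\theta)=\tilde V_s(\theta')/V_s(\theta)
\]
is regular outside codimension two, and therefore on all of $Z^\circ$. The same holds for $1/w_s$.

By countability there is one nowhere vanishing function $\kappa$ such that $w_s$ is a constant multiple of $\kappa$ for uncountably many $s$. For these $s$, the ratio $\tilde V_s(\theta')/[\kappa V_s(\theta)]$ has the same value at any two points of $Z^\circ$. After clearing denominators this is an analytic identity in $s$, so it holds for all $s$. This proves Eq.~(\ref{sep}).

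Now let the pairs be the same. The functions $s\mapsto V_s(\theta)$ span a finite-dimensional space, and any Zariski dense set of $\theta$ gives the same span. Multiplication by $\eta$ maps this space into itself. It therefore has an eigenvector, and $\eta$ equals the eigenvalue. $\square$

\medskip
Let $E\subset\mathbb C^d\times\mathbb C^d$ be the algebraic set defined by
\begin{equation}
A\bar A\,D'\bar D'=A'\bar A'\,D\bar D\qquad\text{for all }s\in I.
\label{E}
\end{equation}

\noindent\textbf{Lemma 4.} \emph{On every correspondence $Z\subset E$ one has formally either $D(s,x;\theta')=D(s,x;\theta)$ or $D(s,x;\theta')=D(s,-x;\theta)$.}

\emph{Proof.} Lemmas 2 and 3 give $D'\bar D'=\kappa_\pm D\bar D$ on $I_\pm$. At $s_b$ the polynomial $D\bar D$ is continuous in $s$ and nonzero. Hence $\kappa_+=\kappa_-=\kappa$. The relation on $I_+$ reads
\begin{equation}
(D_0'-tD_1')(\bar D_0'+t\bar D_1')=\kappa\,(D_0-tD_1)(\bar D_0+t\bar D_1).
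\label{above}
\end{equation}
It is analytic in $k$, so it holds for both signs of $t$.

In convention (a), $t$ is real on $I_-$, and there $\bar D=\bar D_0-t\bar D_1$. Continue the relation on $I_-$ analytically in $k$ and change the sign of $k$. This gives
\[
(D_0'+tD_1')(\bar D_0'+t\bar D_1')=\kappa\,(D_0+tD_1)(\bar D_0+t\bar D_1).
\]
Dividing it by Eq.~(\ref{above}) we obtain
\begin{equation}
D_1'/D_0'=D_1/D_0 .
\label{alt1}
\end{equation}

In convention (b), the relation on $I_-$ is Eq.~(\ref{above}) at $t=0$, and it continues analytically to $I_+$. The difference of the two sides of Eq.~(\ref{above}) is then a quadratic polynomial in $t$ with the three roots $0,\pm ik\nu$. So it vanishes for every $t$. Putting $t=D_0'/D_1'$ gives either Eq.~(\ref{alt1}) or
\begin{equation}
D_1'/D_0'=-\bar D_1/\bar D_0 .
\label{alt2}
\end{equation}
By irreducibility of $Z$ and analyticity in $s$, one of the two holds throughout.

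If Eq.~(\ref{alt1}) holds, Lemmas 2 and 3 give $D'=\kappa_1D$ on $I_+$, with $\kappa_1$ independent of $s$. By (L) this is a formal identity, and the coefficient of $s^N$ gives $\kappa_1=1$.

If Eq.~(\ref{alt2}) holds, Lemma 3 gives $D'=\eta(s)\kappa_1\bar D$ on $I_+$, with $\eta$ meromorphic at $s_b$. We show that $\eta$ is constant. Let $\mathcal V$ and $\bar{\mathcal V}$ be the spans of the functions $D(\cdot\,;\theta)$ and $\bar D(\cdot\,;\theta)$ on $I_+$. Then $\eta\bar{\mathcal V}\subset\mathcal V$. When the free couplings vanish, $\bar D=\bar\Delta\prod_j(\mu_j-s)$, with the product over free states. So $\bar{\mathcal V}$ contains $\bar\Delta$ and $s^n\bar\Delta$, and $\mathcal V$ contains $\eta\bar\Delta$ and $s^n\eta\bar\Delta$.

Every element of $\mathcal V$ is a polynomial in $(s,x)$ of total degree at most $N$ and of degree at most one in each $x_c$. By (L) that polynomial is unique. Hence $\eta\bar\Delta$ has total degree at most $N-n$. In the first family this says that $\eta$ is constant. In the second it says that
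\[
\eta(s)\Bigl(\mu_1-s+\sum_cg_{1c}^2x_c\Bigr)=u_0+u_1s+\sum_cv_cx_c
\]
with constant $u_0,u_1,v_c$. The parts odd in $k$ give $\eta g_{1b}^2=v_b$, so $\eta$ is again constant. Since $\bar x=-x$ in convention (b), (L) and the coefficient of $s^N$ now give $D(s,x;\theta')=D(s,-x;\theta)$. $\square$

\medskip
\noindent\textbf{Lemma 5.} \emph{For $h$ outside a proper algebraic set, $((h,\ell),(h,\ell'))\in E$ implies $\ell'=\pm\ell$.}

\emph{Proof.} Put $y=(\adj G)g_a$, $u=\ell+\ell'$ and $v=\ell-\ell'$. If state 1 is fixed, then $v_1=0$. By (L), $D\bar D\not\equiv0$ on $I_+$, so Eq.~(\ref{E}) becomes
\begin{equation}
(u^Ty)(v^T\bar y)+(u^T\bar y)(v^Ty)=0\qquad\text{on }I_+ .
\label{uv}
\end{equation}
Projection along projective spaces takes algebraic sets to algebraic sets. So the $h$ for which Eq.~(\ref{uv}) has such a solution with $u\ne0$ and $v\ne0$ form an algebraic set. It is enough to find one $h$ outside it.

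Take the special point (\ref{special}) with $c=a$. Choose the free $\mu_j$ in $I_+$, with all $N$ masses distinct. Then Eq.~(\ref{uv}) reads
\[
\Bigl(\sum_{j\ \rm free}\frac{v_j}{\mu_j-s}\Bigr)\Bigl(\sum_ju_jg_{ja}\,\mathrm{Re}\frac1{d_j}\Bigr)=0 .
\]
If $v\ne0$, the second factor vanishes identically. Its poles at the free $\mu_j$ give $u_j=0$ for the free states. For a fixed state, $\mathrm{Re}\,d_1=\mu_1-s\not\equiv0$ then gives $u_1=0$. $\square$

\medskip
Lemma 4 assumes that $\theta'$ is generic as well as $\theta$. The next lemma allows us to remove this restriction.

\medskip
\noindent\textbf{Lemma 6.} \emph{Let $S\subset I$ have countable complement. The functions $\Phi(s;\cdot)$, $s\in S$, include $d$ algebraically independent ones.}

\emph{Proof.} By continuity and Hilbert's basis theorem, finitely many $s\in S$ already define $E$. Let $r$ be the generic rank of the map from $\theta$ to the values of $\Phi$ at these energies. Near $(\theta_0,\theta_0)$, for generic $\theta_0$, the pairs with equal values form a connected complex manifold of dimension $2d-r$. It contains a piece of the diagonal, so its Zariski closure is a correspondence in $E$.

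The second alternative of Lemma 4 fails at generic points of the diagonal. Hence the first holds. The formal polynomial $D$ fixes the set of the $\mu_j$ through its value at $x=0$. Through the residues of $K_{cc}=-\partial_{x_c}\ln D|_{x=0}$ it fixes all $g_{jc}^2$. So $h'=h$ near $\theta_0$, and Lemma 5 gives $\ell'=\ell$ there. The manifold is the diagonal, and $r=d$. $\square$

\medskip
We now finish the proof. For real parameters $D$ vanishes for at most countably many $s\in I$. In convention (a) this follows from (L) and analyticity in $k$. In convention (b), suppose $Gz=0$ with $z\ne0$. The imaginary part of $z^\dagger Gz$ gives $\gamma_cg_c^Tz=0$ for all $c$, so $s$ is an eigenvalue of $M$.

Let $Z$ be an irreducible component of $E$ which contains a real pair and whose first projection is dense. By the last paragraph, for all but countably many $s$ the equality $\Phi(s;\theta')=\Phi(s;\theta)$ holds between well-defined rational functions on $Z$. By Lemma 6, $d$ of these functions are algebraically independent on $Z$. They are functions of $\theta'$, so the second projection is dense too. Thus $Z$ is a correspondence.

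Let $\Sigma$ be the union of the following proper algebraic sets:
\begin{itemize}
\item the closures of the first projections of those components of $E$ for which this projection is not dense;
\item the exceptional set of Lemma 5;
\item the sets where two $\mu_j$ coincide or a free $g_{jc}$ vanishes.
\end{itemize}
Take a real pair $(\theta,\theta')\in E$ with $\theta\notin\Sigma$. It lies on a correspondence, so Lemma 4 applies. In the second alternative the coefficient of $s^{N-1}x_a$ would give $|g_a'|^2=-|g_a|^2$, which is impossible. Hence $D'=D$ formally, and $T'=T$ by Eq.~(\ref{T}).

Lemma 1 gives $K'=\varepsilon K\varepsilon$. The matrix $K$ has $N$ distinct poles with residues of rank one. These fix the $\mu_j'$ up to order, and the couplings of each state up to a common sign. After a transformation (\ref{equiv}) we therefore have $h'=h$, and also $\ell_1'=\ell_1$ if state 1 is fixed. Lemma 5 gives $\ell'=\pm\ell$. This proves Theorem 1. $\square$

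\medskip
\emph{Proof of the Corollary.} We use the dimension count known from system identification \cite{Sontag}. Let $E_+$ be the set defined by Eq.~(\ref{E}) on $I_+$. Start from $\mathbb C^{2d}$ and impose Eq.~(\ref{E}) at one energy after another. On a component not contained in $E_+$, the equation holds identically only for a discrete set of $s\in I_+$. Any other energy lowers the dimension of that component. After $d+1$ steps all components not contained in $E_+$ have dimension below $d$. Add the closures of their first projections to $\Sigma$, and do the same for $I_-$. For $\theta\notin\Sigma$ the $2d+2$ equations now imply $(\theta,\theta')\in E$.

By Lemma 6 a generic $\theta$ is then isolated in its fibre under the map $\theta\mapsto(\Phi(s_m;\theta))_m$. So this map has generic rank $d$. Add to $\Sigma$ the points where a denominator vanishes or the rank drops. Suppose that Eq.~(\ref{stab}) fails for every $B$. Then there is a convergent sequence of competitors along which the ratio of the data difference to the distance tends to zero. Its limit satisfies the $2d+2$ equations and so lies in $[\theta]$. The differential of the map is injective there, which is a contradiction. $\square$

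\subsection{Proofs of Theorems 2 and 3}

Shrink the interval so that all loops are analytic on it. We first show that the loops (\ref{CM}) are algebraically independent over $\mathbb F$. Their logarithms obey $dL_c/ds=1/\sqrt{\lambda_c}\in\mathbb F$. Ostrowski's theorem \cite{Ostrowski} states that integrals of elements of a differential field are algebraically dependent over it only if a nontrivial combination of them with constant coefficients lies in the field.

Suppose $\sum_cu_cL_c\in\mathbb F$. As a vector space over $\mathbb C(s)$, the field $\mathbb F$ is a direct sum of lines spanned by products of the square roots. Differentiation preserves each line, and different $\sqrt{\lambda_c}$ lie on different lines. Hence each $u_cL_c$ is, up to a constant, a rational multiple of $\sqrt{\lambda_c}$. Since $L_c\sim\ln s$ at large $s$, this forces $u_c=0$.

On the interval, $\bar x=x+\delta$ with $\delta_c=-2i\gamma_c\in\mathbb F$. By the independence just proved, equality of the cross sections is a formal identity over $\mathbb F$:
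\begin{equation}
F'(x)F'(x+\delta)=F(x)F(x+\delta).
\label{formal}
\end{equation}
The expansion (\ref{PK}) and the assumption $K_{ac}\not\equiv0$ show that $F$ vanishes formally only if $P\equiv0$. So $w=F'/F$ is a well-defined rational function, and $w(x)w(x+\delta)=1$. It follows that $w(x+2\delta)=w(x)$. The function $z\mapsto w(x+z\delta)$ is thus rational and periodic, hence constant. Therefore $w^2=1$, and $F'=\pm F$ formally.

Equation~(\ref{T}) gives $T'=T$, and Lemma 1 gives $K'=\varepsilon K\varepsilon$. The pair $K$, $\varepsilon P'\mp P$ then has zero amplitude, so $\varepsilon P'=\pm P$. This proves Theorem 2. $\square$

For the model (\ref{G}), the poles and residues of $K$ and $P$ give the masses and couplings up to Eq.~(\ref{equiv}). Theorem 2 thus also fixes the number of states, apart from states with no hadronic couplings.

To prove Theorem 3, suppose that $|F_{\rm un}|^2=\Phi$. As before, this gives the formal identity
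\[
F(x)F(x+\delta)=F_{\rm un}(x)\bar F_{\rm un}(x+\delta),
\]
where the bar conjugates the coefficients. Regard both sides as functions of $x_a$. By Eq.~(\ref{T}) the left side has a numerator independent of $x_a$, and so it has a pole at $x_a=1/T$. Every pole of the right side lies at an affine function of the other $x_c$. Hence $1/T$ is affine. Setting all variables except $x_b$ to zero, however, we find
\[
\frac1T=\frac{1-K_{bb}x_b}{K_{aa}-(K_{aa}K_{bb}-K_{ab}^2)x_b}.
\]
The denominator has a zero, and the numerator cancels it only if $K_{ab}\equiv0$. So $1/T$ is not affine, a contradiction. $\square$

\subsection{Application to the $\rho'$ resonances}

For the loops (\ref{AKloops}), assumption (T) holds with $b=2$ at the $K^*\bar K$ threshold, $\sqrt{s_b}\simeq1.39$ GeV. The functions $\gamma_{3,4}$ are analytic for all $s>16m_\pi^2$. To see this, substitute $m_i=2m_\pi+(\sqrt s-4m_\pi)y_i$. The integration region becomes a fixed triangle, and the integrand becomes an analytic function times fixed powers of $y_1$, $y_2$ and $1-y_1-y_2$. The same argument applies to $\langle q^3_{\rho\eta}\rangle$ above its threshold.

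To verify (L), write a supposed relation as $U+x_2V=0$, where $U$ and $V$ contain only the other loops. Its part odd in $k$ gives $V=0$, and then $U=0$. Continue these relations to the $K\bar K$ threshold and remove $x_5$ in the same way. Each remaining relation has the form
\begin{equation}
p_0+p_3\gamma_3+p_4\gamma_4+p_{34}\gamma_3\gamma_4=0,\qquad s>16m_\pi^2,
\label{rest}
\end{equation}
where each $p$ is a polynomial plus a polynomial times $\gamma_1$. Since $\gamma_1\propto s(1-4m_\pi^2/s)^{3/2}$, a nonzero $p$ behaves as an integer power of $s$ at infinity.

Equation~(\ref{shape}) gives $\varrho(m)\sim{\rm const}/m^2$ at large $m$. In $\gamma_3$ put $m_2^2=sy$. The integral $\int dm_1^2\,\varrho(m_1)/m_1^2$ converges and $q\le\sqrt s/2$. By dominated convergence the $q^3$ term grows as a positive multiple of $s^{5/2}$. The other term is $O(s^{3/2}\ln s)$. In $\gamma_4$ use $q\le\sqrt s/2$ for an upper bound. For a lower bound keep only $m_i^2\le\epsilon s$, where $q\ge(1-O(\epsilon))\sqrt s/2$. Each mass integral grows as $\ln s$. Thus
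\[
\gamma_3\sim{\rm const}\cdot s^{5/2},\qquad \gamma_4\sim{\rm const}\cdot s\ln^2s,
\]
with positive constants. Any two nonzero terms of Eq.~(\ref{rest}) have different orders of growth, so every $p$ vanishes. As $\gamma_1$ is not rational, all the polynomials vanish. This proves (L).

Theorem 1 therefore covers the final states $\omega\pi^0$, $\eta\pi^+\pi^-$ and $\pi^+\pi^-\pi^+\pi^-$ of Ref.~\cite{AK96}, with the quark model ratios in $\gamma_2$. It covers $\pi^+\pi^-$ without the $\rho\omega$ term. It also covers the difference $\sigma(\pi^+\pi^-\pi^0\pi^0)-\frac12\sigma(\pi^+\pi^-\pi^+\pi^-)$, with $\omega\pi^0$ events removed, which isolates the $\rho^+\rho^-$ channel of that model. Each heavy state has a mass, a leptonic coupling and four hadronic couplings. So $d=12$, and 26 exact points of any one of these cross sections generically suffice.

The fit of Ref.~\cite{AK96} has a thirteenth parameter, $R=\mathrm{Re}\,\Pi_{\rho_1'\rho_2'}$. The extra direction in parameter space is the rotation (\ref{equiv}) of the two heavy states. Let $\mu_\pm$ be the eigenvalues of their mass matrix. Then all the sets
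\begin{equation}
m^2_{\rho'_{1,2}}=\frac{\mu_++\mu_-}2\mp\frac{\mu_+-\mu_-}2\cos2\varphi,\qquad
R=\frac{\mu_+-\mu_-}2\sin2\varphi,
\end{equation}
with the couplings rotated accordingly, give identical amplitudes in every reaction. For example, the four charged pion fit of Ref.~\cite{AK96} has masses 1.35 and 1.851 GeV and quotes $R<0.3$ GeV$^2$. Exactly the same $\chi^2$ is obtained with both masses equal to 1.62 GeV and $|R|\ge0.80$ GeV$^2$. The quoted limit thus cannot hold once the other parameters are allowed to adjust. Theorem 1 shows that, apart from signs and relabelling, this is generically the only exact degeneracy.

The energy dependence of the widths is essential for the result. Suppose all $x_c=i\gamma_c$ are constant. Then $D$ is a polynomial in $s$ with $N$ variable complex coefficients. The polynomial $A$ has degree at most $N-1$, and its coefficient of $s^{N-1}$ is real. So $\Phi$ depends on at most $4N-1$ real numbers, while the model with all states free has $N(C+2)$ parameters. For $C\ge2$ a generic parameter set then lies in a continuous family, of dimension at least $N(C-2)+1$, of inequivalent sets with the same cross section.

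\section{Conclusion}
\label{sec4}

When mixing and energy dependent widths are both included, one exclusive cross section around a two-body threshold generically determines the whole resonance system. Finitely many energies suffice, and on bounded parameter regions the error in the parameters is at most proportional to the error in the data. For dispersive two-body loops uniqueness holds whenever the production vector is nonzero and the measured channel communicates directly with every other channel. Neither effect can be dropped. Constant widths leave continuous degeneracies, and for dispersive loops no sum of unmixed resonances reproduces the cross section of states with nonparallel couplings.

For the model of Ref.~\cite{AK96}, the measurable quantities are the two eigenvalues of the heavy mass matrix and the ten couplings in its eigenbasis. The parameter $\mathrm{Re}\,\Pi_{\rho_1'\rho_2'}$ can be set to zero without loss, and quark model predictions should be compared with the data in that basis.

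These statements hold within a model with given loop functions. Theorem 1 excludes competitors with at most $N$ states and does not include free nonresonant backgrounds. We have not treated the $\rho\omega$ interference or the $J/\psi$ and $K^-p$ data. We have also not estimated the constant $B$ in Eq.~(\ref{stab}). It may be large, as the approximate scaling of Flatt\'e distributions suggests \cite{Baru}, so distinct minima can still fit present data equally well. Under the assumptions of the theorems, sufficiently precise data on a single reaction will separate them.

\end{document}
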